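# Optimal Adaptive Rates for Stochastic Min-Max Problems under the Minty Condition

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the stochastic oracle complexity of non-convex non-concave min-max problems that have a Minty solution. First, we give an optimistic gradient method that draws one sample per iteration and reaches squared residual $O\big((L^2D^2+LD\,\Sigma_N)/N\big)$ after $N$ iterations. Here $L$ is the Lipschitz constant, $D$ bounds the initial distance to a solution, and $\Sigma_N^2$ is the cumulative noise, which the method does not know. When $\Sigma_N=O(N^\alpha)$, the complexity is $O(\epsilon^{-2/(1-\alpha)})$ in the Euclidean norm. Liu et al. (2020) proved this exponent for Optimistic Adagrad only in a shrinking norm, assuming bounded gradients and iterates. Our result needs neither assumption, and it extends to constrained problems and to the weak Minty condition for all $\rho<1/L$. Second, we prove a matching lower bound for randomized algorithms and every $\alpha\in[0,1/2]$. It holds for additive Gaussian noise with reusable samples. Thus $\epsilon^{-4}$ is optimal under bounded variance, and variance reduction cannot improve it.

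## 1 Introduction

Training a generative adversarial net leads to a problem of the form

$$\min_{u\in\mathcal U}\max_{v\in\mathcal V}F(u,v):=\mathbb E_\xi[f(u,v;\xi)],\tag{1}$$

where $F$ need be neither convex in $u$ nor concave in $v$. The usual goal is a point where $T=(\nabla_uF,-\nabla_vF)$ is small. This is intractable in general (Bernasconi et al., 2026). It becomes tractable if some $x_*$ solves the Minty variational inequality (MVI), that is, $\langle T(z),z-x_*\rangle\ge0$ for all $z$.

Under this condition, Liu et al. (2020) analyzed Optimistic Adagrad (OAdagrad). They assume that the stochastic gradients and the iterates are bounded, and that each coordinate of the gradient history satisfies $\|g_{1:k,i}\|_2\le\delta k^\alpha$. Their Theorem 2 then states

$$\frac1N\sum_{k=1}^N\mathbb E\|T(z_k)\|^2_{H_{k-1}^{-1}}=O(N^{\alpha-1}),$$

where $H_k$ is the Adagrad preconditioner. This norm shrinks during the run, as Dou & Li (2021) point out. Since $H_k$ can be of order $k^\alpha$, the bound yields only $O(N^{2\alpha-1})$ in the Euclidean norm. That rate already follows from the growth hypothesis, and it does not decay under persistent noise ($\alpha=1/2$). We therefore ask:

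**Can an adaptive method attain the rate $N^{\alpha-1}$ in the Euclidean norm, and can any method do better?**

**Related Work.** Iusem et al. (2017) and Liu et al. (2020) obtain complexity of order $\epsilon^{-4}$ with large minibatches. Diakonikolas et al. (2021) introduced the weak MVI, which has a parameter $\rho\ge0$. For $\rho<1/(2L)$, Choudhury et al. (2023) obtain $O(\epsilon^{-4})$ with large minibatches. Pethick et al. (2023) avoid minibatches by assuming a mean-square Lipschitz oracle and evaluating one sample at two points. Alacaoglu et al. (2024) reach $\rho<1/L$ with $\widetilde O(\epsilon^{-4})$ expected calls, using nested loops and multilevel Monte Carlo. Alacaoglu & Kim (2026) extend this to unbounded variance and note that existing single-loop methods still need mean-square Lipschitzness. Hsieh et al. (2022) prove adaptive regret bounds for variationally stable games.

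For smooth minimization, Arjevani et al. (2023) show that $\epsilon^{-4}$ is optimal under bounded variance, and $\epsilon^{-3}$ under mean-square Lipschitzness. We know of no earlier $\Omega(\epsilon^{-4})$ bound under the MVI. Table 1 summarizes the results.

| | Assumption | Samples per step | Adapts to noise | Complexity |
|---|---|---|---|---|
| OAdagrad (Liu et al., 2020) | MVI, bounded gradients and iterates | $O(1)$ | yes | $O(\epsilon^{-2/(1-2\alpha)})$ |
| Pethick et al. (2023) | $\rho<\frac1{2L}$, mean-square Lipschitz | $O(1)$, reused | no | $\widetilde O(\epsilon^{-4})$ |
| Choudhury et al. (2023) | $\rho<\frac1{2L}$, unconstrained | large batch | no | $O(\epsilon^{-4})$ |
| Alacaoglu et al. (2024); Alacaoglu & Kim (2026) | $\rho<\frac1L$ | inner loops | no | $\widetilde O(\epsilon^{-4})$ |
| Theorem 1 | $\rho<\frac1L$ | 1 | no | $O(\epsilon^{-4})$ |
| Theorem 2 | $\rho<\frac1L$ | 1 | yes | $O(\epsilon^{-2/(1-\alpha)})$ |
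| Theorem 3 | MVI, additive Gaussian noise | any | any | $\Omega(\epsilon^{-2/(1-\alpha)})$ |

Table 1: Oracle calls needed for Euclidean residual $\epsilon$. Bounded variance corresponds to $\alpha=1/2$.

This paper makes three contributions.

- A single-loop method with one sample per step has complexity $O(\epsilon^{-4})$ for every $\rho<1/L$. It needs no mean-square Lipschitzness and loses no logarithmic factor (Theorem 1).
- An adaptive version has Euclidean rate $N^{\alpha-1}$ without any information about the noise (Theorem 2).
- Under the MVI these rates are optimal in $N$, $L$, $D$ and the noise level, up to absolute constants (Theorem 3). For general operators the range $\rho<1/L$ cannot be enlarged (Proposition 1).

## 2 Preliminaries and Notations

**Notations.** Unmarked norms are Euclidean, or the induced operator norms. The set $\mathcal X\subset\mathbb R^d$ is closed and convex, with projection $\Pi$ and normal cone $\mathcal N$. We write $\mathbb E_k$ for expectation given everything before the $k$-th oracle call. The letters $c$ and $C$ denote positive absolute constants that may change between occurrences.

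**Definition 1** (Residual). *For $z\in\mathcal X$, let $\operatorname{res}(z)=\operatorname{dist}(0,T(z)+\mathcal N(z))$. When $\mathcal X=\mathbb R^d$, this is $\|T(z)\|$.*

**Assumption 1.**

*(i) $T:\mathcal X\to\mathbb R^d$ is $L$-Lipschitz.*

*(ii) There are $\rho\in[0,1/L)$ and $x_*\in\mathcal X$ with $\operatorname{res}(x_*)=0$ such that $\langle r,z-x_*\rangle\ge-\rho\|r\|^2$ for all $z\in\mathcal X$ and $r\in T(z)+\mathcal N(z)$.*

*(iii) The $k$-th call, made at $z_k$, returns $g_k=T(z_k)+\omega_k$, where $\mathbb E_k\omega_k=0$ and $\mathbb E\|\omega_k\|^2<\infty$.*

Condition (ii) is the weak MVI. Any MVI solution satisfies it with $\rho=0$.

Our algorithms start from a pair $(x_1,m_1)$. We set

$$\kappa=1-\rho L,\qquad D^2=\|x_1-x_*\|^2+\frac{\|m_1-T(x_*)\|^2}{L^2},\qquad \Sigma_N^2=\sum_{k=1}^N\mathbb E\|\omega_k\|^2.$$

If $\mathcal X=\mathbb R^d$ and $m_1=0$, then $D=\|x_1-x_*\|$. The symbol $C_\kappa$ stands for $C\kappa^{-p}$ with an absolute exponent $p$, so it is an absolute constant under the MVI.

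## 3 Averaged Optimistic Gradient

We begin with a non-adaptive method. It extrapolates along a moving average of the gradients, taken over a window of length $\tau$.

---
**Algorithm 1** Averaged Optimistic Gradient

**Input:** $x_1$, $m_1$, $\tau\ge2$. Set $\gamma=(1-\kappa/2)/L$ and $\theta=\kappa^2/(16L)$.

**For** $k=1,\dots,N$:

1. Set $z_k=\Pi(x_k-\gamma m_k)$ and query $g_k$ at $z_k$.
2. Set $x_{k+1}=x_k-\frac\theta\tau\big(g_k-m_k+\frac{x_k-z_k}{\gamma}\big)$.
3. Set $m_{k+1}=m_k+\frac1\tau(g_k-m_k)$.

---

Without constraints this is the Omega update of Ramirez et al. (2023), who left its convergence analysis open. The use of a long extrapolation step with a short update step comes from Hsieh et al. (2020) and Diakonikolas et al. (2021). The constraint is handled as in the forward-backward-forward method of Tseng (2000).

**Theorem 1.** *Suppose that Assumption 1 holds and $\mathbb E_k\|\omega_k\|^2\le\sigma^2+B^2\|z_k-x_*\|^2$. There is a constant $C_\kappa$ such that, whenever $\tau\ge C_\kappa(1+B^2/L^2+B\sqrt N/L)$, Algorithm 1 satisfies*

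$$\frac1N\sum_{k=1}^N\mathbb E\operatorname{res}^2(z_k)\le C_\kappa\Big(\frac{\tau L^2D^2}{N}+\frac{\sigma^2}{\tau}\Big).$$

**Remark:**

- For $B=0$ and $\tau\asymp1+\sigma\sqrt N/(LD)$, a uniformly chosen iterate has expected squared residual at most $\epsilon^2$ after $O(L^2D^2/\epsilon^2+\sigma^2L^2D^2/\epsilon^4)$ calls.
- The choice $\tau\asymp\sqrt N$ gives $O(\epsilon^{-4})$ without knowledge of $\sigma$ or $D$. It also covers $B>0$, the setting of Alacaoglu & Kim (2026).
- With constraints, $T(x_*)$ may be large. If $B=0$ and $x_1\in\mathcal X$, take $m_1$ to be the mean of $\lceil\sigma^2/\epsilon^2\rceil$ samples at $x_1$. Then $\mathbb ED^2\le3\|x_1-x_*\|^2+2\epsilon^2/L^2$.

The proof rests on the fact that a $1$-Lipschitz map cannot increase variance. We apply it to the distribution of past iterates that defines the moving average. This controls the lag of $m_k$ behind $T(z_k)$ with no loss in the Lipschitz constant, which is what gives the full range $\rho<1/L$.

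## 4 Adaptive Averaged Optimistic Gradient

We now choose the window from the data. The rule is the scalar form of Adagrad (Duchi et al., 2011), implemented by doubling. As in AdaBelief (Zhuang et al., 2020), it is applied to the prediction errors $g_k-m_k$. To *restart* means to set $(x_{k+1},m_{k+1})=(x_1,m_1)$.

---
**Algorithm 2** Adaptive Averaged Optimistic Gradient

**Input:** $x_1$, $m_1$, $b>0$, $\bar D\in(0,\infty]$. Set $\tau_1=192/\kappa^2$ and $Q_0=0$.

**For** $k=1,\dots,N$:

1. Take one step of Algorithm 1 with $\tau=\tau_k$, and set $Q_k=Q_{k-1}+\|g_k-m_k\|^2$.
2. If $Q_k>b^2\tau_k^2$, set $\tau_{k+1}=2\sqrt{Q_k}/b$ and restart.
3. Otherwise set $\tau_{k+1}=\tau_k$, and restart if $\|x_{k+1}-x_1\|+\|m_{k+1}-m_1\|/L>20\kappa^{-3/2}\bar D$.

---

**Theorem 2.** *Suppose that Assumption 1 holds. Then Algorithm 2 has the following guarantees for every $N$.*

*(a) If $D\le\bar D<\infty$ and $b=L\bar D$, then*

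$$\frac1N\sum_{k=1}^N\mathbb E\operatorname{res}^2(z_k)\le C_\kappa\,\frac{L^2\bar D^2+L\bar D\,\Sigma_N}{N}.$$

*(b) If $\bar D=\infty$ and $b>0$ is arbitrary, then, with $\bar b=b+L^2D^2/b$,*

$$\frac1N\sum_{k=1}^N\mathbb E\operatorname{res}^2(z_k)\le C_\kappa\,\frac{\bar b^2+\bar b\,\Sigma_N+\mathbb E\max_{k\le N}\|\omega_k\|^2}{N}.$$

**Remark:** Part (a) assumes only that the noise has finite second moments. If $\Sigma_N=O(N^\alpha)$, its complexity is $O(\epsilon^{-2/(1-\alpha)})$. Part (b) needs no bound on $D$ and pays one extra term for this.

**Comparison with OAdagrad.** Let $\mathcal X=\mathbb R^d$, $\rho=0$ and $x_1=m_1=0$. Impose the gradient hypotheses of Liu et al. (2020) on the run of Algorithm 2, namely $\|g_k\|\le G$ and $\|g_{1:N,i}\|_2\le\delta N^\alpha$. Then $\|\omega_k\|\le2G$ and $\Sigma_N^2\le\sum_k\mathbb E\|g_k\|^2\le d\delta^2N^{2\alpha}$. For any $b>0$, part (b) gives

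$$\frac1N\sum_{k=1}^N\mathbb E\|T(z_k)\|^2\le C\,\frac{\bar b^2+G^2+\bar b\sqrt d\,\delta N^\alpha}{N}.$$

This is the rate of their Theorem 2, now in the Euclidean norm. It does not assume bounded iterates, and the factor $d$ has become $\sqrt d$. As in their theorem, the step size uses an upper bound on $L$.

## 5 Lower Bounds

Let $\mathcal P(L,D,\sigma)$ be the class of unconstrained problems (1), in any dimension, with the following properties:

- $T$ is $L$-Lipschitz and has an MVI solution of norm at most $D$.
- $f(z;\xi)=F(z)+\langle\xi,z\rangle$, where $\xi$ is a centered Gaussian vector with $\mathbb E\|\xi\|^2\le\sigma^2$.

In each query, an algorithm chooses a point and a sample, which may be fresh or previously used. It receives the value and the gradient of $f$.

**Theorem 3.** *Let $L,D>0$, $\sigma\ge0$ and $N\ge1$. For every randomized algorithm making $N$ queries, there is a problem in $\mathcal P(L,D,\sigma)$ on which its output $\hat z$ satisfies, with probability at least $3/4$,*

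$$\|T(\hat z)\|^2\ge c\,\min\Big\{L^2D^2,\ \frac{L^2D^2}{N}+\frac{LD\sigma}{\sqrt N}\Big\}.$$

**Remark:**

- Theorems 1 and 2(a) match this bound, together with the trivial estimate $\|T(0)\|\le LD$. For $\epsilon\le cLD$, the complexity under the MVI is therefore $\Theta(L^2D^2/\epsilon^2+\sigma^2L^2D^2/\epsilon^4)$.
- The choice $\sigma=GN^{\alpha-1/2}$ gives $\Sigma_k\le Gk^\alpha$ for all $k\le N$. Hence the rate $N^{\alpha-1}$ is optimal for every $\alpha\in[0,1/2]$, even if $\alpha$ is known.
- Every sampled operator is $L$-Lipschitz. So, in contrast to minimization, variance reduction cannot improve the exponent.
- Tran-Dinh & Nguyen-Trung (2026) state a complexity of $O(\epsilon^{-10/3})$ under assumptions that our instances satisfy. By Theorem 3, such a bound cannot hold with a constant depending only on $L$, $D$ and $\sigma$. We have not traced the source of this discrepancy.

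The construction is as follows, with $L=D=1$. A quadratic of curvature about $\epsilon^2$ is centered at a hidden point $y_*$. Locating $y_*$ takes about $\sigma^2/\epsilon^4$ samples. Away from $y_*$, the quadratic leaves slack of order $\epsilon^2$ in the MVI. We use that slack to insert a small copy of a min-max problem whose stationary points cannot be found.

The inserted problem (Lemma 5) is built from a hidden-path map in the style of Hirsch et al. (1989) and Lin & Sternfeld (1985). It also uses two ideas of Bernasconi & Castiglioni (2026) and Bernasconi et al. (2026): nesting one hard problem in another, and cancelling an unwanted gradient term by a grid of quadratic regularizers. Their constructions have box constraints and accuracy inverse polynomial in the dimension. Ours is unconstrained and has dimension-free constants, which a sharp rate requires.

Finally, the classical Krylov-subspace obstruction shows that Assumption 1(ii) cannot be relaxed to $\rho=1/L$ for general operators.

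**Proposition 1.** *For every randomized algorithm making $N$ exact queries, there is an $L$-Lipschitz affine operator that satisfies the weak MVI with $\rho=1/L$ and $\|x_*\|=D$, and for which $\mathbb E\|T(\hat z)\|^2\ge L^2D^2/2$.*

## 6 Conclusion

Under the MVI, the optimal rate is $(L^2D^2+LD\Sigma_N)/N$. It is attained with one sample per step and no knowledge of the noise. We have not optimized the dependence on $\kappa$, and our step sizes are scalar rather than coordinate-wise. The operator in Proposition 1 need not come from a min-max problem, so the exact threshold on $\rho$ for problem (1) is not settled here.

## A Proof of Theorem 1

In Appendices A and B we divide $T,g_k,m_k,b,\sigma,B$ by $L$. Thus $L=1$, $\rho=1-\kappa$, $\gamma=1-\kappa/2$ and $\theta=\kappa^2/16$.

### A.1 Lemmas

The map $\widetilde T=T\circ\Pi$ is $1$-Lipschitz. For a finitely supported probability measure $\nu$ on $\mathbb R^d$, define

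$$\bar y=\int y'\,d\nu,\qquad \bar T=\int\widetilde T(y')\,d\nu,\qquad V(\nu)=\int\big(\|y'-\bar y\|^2-\|\widetilde T(y')-\bar T\|^2\big)\,d\nu.$$

The variance of a random vector is half its mean squared distance to an independent copy. Hence $V(\nu)\ge0$.

A *state* is a triple $(x,m,\nu)$. The measure $\nu$ is used only in the analysis. For a state, put

$$y=x-\gamma m,\quad z=\Pi y,\quad e=T(z)-m,\quad r=e+\frac{x-z}{\gamma},\quad w=y-\bar y,\quad \zeta=m-\bar T.$$

Then $r=T(z)+(y-z)/\gamma\in T(z)+\mathcal N(z)$, so $\operatorname{res}(z)\le\|r\|$. The potential is

$$\Phi=\|x-x_*\|^2+\|w\|^2+V(\nu)+\frac4\kappa\|\zeta\|^2.$$

A step of Algorithm 1 updates the measure to $\nu^+=(1-1/\tau)\nu+\delta_y/\tau$.

Initially, and after each restart, $\nu$ is the point mass at $y_*=x_*-\gamma T(x_*)$. Since $\operatorname{res}(x_*)=0$, we have $\Pi y_*=x_*$. Therefore

$$\Phi_1\le3\|x_1-x_*\|^2+\Big(2+\frac4\kappa\Big)\|m_1-T(x_*)\|^2\le\frac{6D^2}{\kappa}.\tag{2}$$

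**Lemma 1.** *Let $\Phi^+(\omega)$ be the potential after one step with $g=T(z)+\omega$ and $\tau\ge2$. Then*

$$\tau\Phi^+(0)\le\tau\Phi-W,\qquad\text{where } W=\frac{\kappa^3}{128}\|r\|^2+\frac\kappa8\|e\|^2.$$

*Moreover, there is a vector $a$, independent of $\omega$, such that $\|a\|^2\le24\Phi/\kappa$ and*

$$\tau\Phi^+(\omega)\le\tau\Phi^+(0)+\langle a,\omega\rangle+\frac{6}{\kappa\tau}\|\omega\|^2.$$

*Proof.* Let $\beta=1/\tau$. Using $\widetilde T(y)-\bar T=e+\zeta$, the updates read

$$
\begin{aligned}
x^+&=x-\beta\theta(r+\omega),\\
w^+&=(1-\beta)w-\beta(\theta r+\gamma e)-\beta(\theta+\gamma)\omega,\\
\zeta^+&=(1-\beta)\zeta+\beta\omega,\\
V(\nu^+)&=(1-\beta)\big[V(\nu)+\beta(\|w\|^2-\|e+\zeta\|^2)\big].
\end{aligned}
$$

The last line is the formula for the variance of a mixture.

First let $\omega=0$. Since $x-z=\gamma(r-e)$, Assumption 1(ii) gives

$$\langle r,x-x_*\rangle\ge(\gamma-\rho)\|r\|^2-\gamma\langle r,e\rangle\ge\frac\kappa4\|r\|^2-\frac1\kappa\|e\|^2.$$

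As $\beta\theta^2\le\kappa^3/64$, it follows that

$$\tau\big(\|x^+-x_*\|^2-\|x-x_*\|^2\big)\le-\frac{\kappa^3}{64}\|r\|^2+\frac\kappa8\|e\|^2.\tag{3}$$

Applying convexity of $\|\cdot\|^2$ twice, we get

$$\tau\big(\|w^+\|^2-\|w\|^2\big)\le\|\theta r+\gamma e\|^2-\|w\|^2\le\frac{\kappa^3}{128}\|r\|^2+\Big(1-\frac\kappa2\Big)\|e\|^2-\|w\|^2.\tag{4}$$

Because $V(\nu^+)\ge0$, we have $V(\nu^+)\le V(\nu^+)/(1-\beta)$. With Young's inequality, this gives

$$\tau\big(V(\nu^+)-V(\nu)\big)\le\|w\|^2-\|e+\zeta\|^2\le\|w\|^2-\Big(1-\frac\kappa4\Big)\|e\|^2+\frac4\kappa\|\zeta\|^2.\tag{5}$$

Also $\tau(\|\zeta^+\|^2-\|\zeta\|^2)\le-\|\zeta\|^2$. Adding $4/\kappa$ times this inequality to (3), (4) and (5) proves the first claim.

For general $\omega$, the updates show that $\Phi^+(\omega)=\Phi^+(0)+\beta\langle a,\omega\rangle+\beta^2a_0\|\omega\|^2$ for some vector $a$, where $a_0=\theta^2+(\theta+\gamma)^2+4/\kappa\le6/\kappa$. This quadratic is nonnegative for all $\omega$. Hence $\|a\|^2\le4a_0\Phi^+(0)\le24\Phi/\kappa$. $\square$

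We attach the index $k$ to these quantities at step $k$. In both algorithms, induction shows that $x_k$ and $m_k$ are square integrable. Thus $\Phi_k$ is integrable and $\mathbb E\langle a_k,\omega_k\rangle=0$.

### A.2 Main Proof of Theorem 1

We have $\|z_k-x_*\|^2\le3(\Phi_k+\|r_k\|^2+\|e_k\|^2)$. The condition on $\tau$ ensures that $18B^2/(\kappa\tau)\le\kappa^3/256$ and $18B^2/(\kappa\tau^2)\le1/N$. Lemma 1 then yields

$$\mathbb E\Phi_{k+1}\le\Big(1+\frac1N\Big)\mathbb E\Phi_k-\frac{\kappa^3}{256\tau}\mathbb E\|r_k\|^2+\frac{6\sigma^2}{\kappa\tau^2}.$$

Divide by $(1+1/N)^k\in[1,3]$, sum over $k\le N$, and use (2). The result is

$$\sum_{k=1}^N\mathbb E\|r_k\|^2\le C\kappa^{-4}\Big(\tau D^2+\frac{N\sigma^2}{\tau}\Big).\qquad\square$$

## B Proof of Theorem 2

### B.1 Lemmas

**Lemma 2.** *Suppose that $D\le\bar D<\infty$. Then a restart in line 3 of Algorithm 2 does not increase $\Phi$. Moreover, $\|e_k\|,\|a_k\|\le C_\kappa\bar D$ for all $k$.*

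*Proof.* Write $T_*=T(x_*)=\widetilde T(y_*)$. Integrating $\|\widetilde T(y')-T_*\|^2\le\|y'-y_*\|^2$ against $\nu$ gives

$$\|\bar T-T_*\|^2\le\|\bar y-y_*\|^2+V(\nu).$$

Since $\bar y-y_*=(x-x_*)-\gamma(m-T_*)-w$ and $m=\bar T+\zeta$, we obtain

$$(1-\gamma)\|m-T_*\|\le\|\zeta\|+\sqrt{V(\nu)}+\|w\|+\|x-x_*\|\le2\sqrt\Phi.$$

Hence $\|x-x_1\|+\|m-m_1\|\le2D+5\sqrt\Phi/\kappa$. If the left side exceeds $20\kappa^{-3/2}\bar D$, then $\Phi\ge12D^2/\kappa\ge\Phi_1$. This proves the first claim.

Every state retained by the algorithm has $\|x_k-x_*\|+\|m_k-T_*\|\le C_\kappa\bar D$. So $y_k$ and the support of $\nu_k$ lie within $C_\kappa\bar D$ of $y_*$. This gives $\|e_k\|\le C_\kappa\bar D$ and $\Phi_k\le C_\kappa\bar D^2$. Lemma 1 then bounds $a_k$. $\square$

### B.2 Main Proof of Theorem 2

Let $\mathcal J$ be the set of steps $k\le N$ at which line 2 restarts. For $k\notin\mathcal J$, Lemmas 1 and 2 give

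$$\tau_{k+1}\Phi_{k+1}\le\tau_k\Phi_k-W_k+\langle a_k,\omega_k\rangle+\frac{6\|\omega_k\|^2}{\kappa\tau_k}.$$

For $k\in\mathcal J$, we have $\Phi_{k+1}=\Phi_1$. Both $\Phi_k^+(\omega_k)$ and $\Phi_k^+(0)$ are nonnegative, so

$$0\le\tau_k\Phi_k-W_k+\langle a_k,\omega_k\rangle+\Lambda_k,\qquad \Lambda_k=\min\Big\{\frac{6\|\omega_k\|^2}{\kappa\tau_k},\ \|a_k\|\|\omega_k\|\Big\}.$$

Summing over $k$ yields

$$\sum_{k=1}^NW_k\le\Phi_1\Big(\tau_1+\sum_{k\in\mathcal J}\tau_{k+1}\Big)+\sum_{k=1}^N\langle a_k,\omega_k\rangle+\frac6\kappa\sum_{k\notin\mathcal J}\frac{\|\omega_k\|^2}{\tau_k}+\sum_{k\in\mathcal J}\Lambda_k.\tag{6}$$

Both $\tau_k$ and $\sqrt{Q_k}$ at least double from one element of $\mathcal J$ to the next. Therefore

$$\sum_{k\in\mathcal J}\sqrt{Q_k}\le2\sqrt{Q_N},\qquad\sum_{k\in\mathcal J}\tau_{k+1}\le\frac{4\sqrt{Q_N}}{b},\qquad\sum_{k\in\mathcal J}\frac1{\tau_k}\le\frac2{\tau_1}.$$

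Since $g_k-m_k=e_k+\omega_k$, we have $\|\omega_k\|^2\le2(Q_k-Q_{k-1})+2\|e_k\|^2$. For $k\notin\mathcal J$, we also have $\tau_k\ge\max\{\tau_1,\sqrt{Q_k}/b\}$. Using $\sum_k(Q_k-Q_{k-1})/\sqrt{Q_k}\le2\sqrt{Q_N}$, with $0/0=0$, we get

$$\frac6\kappa\sum_{k\notin\mathcal J}\frac{\|\omega_k\|^2}{\tau_k}\le\frac{24b}{\kappa}\sqrt{Q_N}+\frac\kappa{16}\sum_{k=1}^N\|e_k\|^2.$$

It remains to bound the last sum in (6).

- In case (b), $\sum_{k\in\mathcal J}\Lambda_k\le\frac{12}{\kappa\tau_1}\max_k\|\omega_k\|^2\le\max_k\|\omega_k\|^2$.
- In case (a), $\bar D\le\bar b\le2\bar D$, and $\sqrt{Q_k}>\bar D$ for $k\in\mathcal J$. By Lemma 2, $\|\omega_k\|\le\sqrt{Q_k}+\|e_k\|\le C_\kappa\sqrt{Q_k}$ for these $k$. Hence $\sum_{k\in\mathcal J}\Lambda_k\le C_\kappa\bar b\sqrt{Q_N}$.

Put $\mathcal E=\sum_k\mathbb E\|e_k\|^2<\infty$. Then $\mathbb EQ_N=\mathcal E+\Sigma_N^2$, so $\mathbb E\sqrt{Q_N}\le\sqrt{\mathcal E}+\Sigma_N$. Taking expectations in (6) and using (2), we find

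$$\frac{\kappa^3}{128}\sum_{k=1}^N\mathbb E\|r_k\|^2+\frac\kappa{16}\mathcal E\le C_\kappa\big(D^2+\bar b\sqrt{\mathcal E}+\bar b\,\Sigma_N\big),$$

with the additional term $\mathbb E\max_k\|\omega_k\|^2$ on the right in case (b). By Young's inequality, $C_\kappa\bar b\sqrt{\mathcal E}\le\kappa\mathcal E/16+C'_\kappa\bar b^2$. Since $D^2\le\bar b^2$, both claims follow. $\square$

## C Proof of Theorem 3

### C.1 Lemmas

Let $\pi:[n]\to[M]$ be a uniformly random injection. Write $\mathbf 1_j\in\mathbb R^M$ for the basis vector with label $\pi(j)$.

**Lemma 3** (Hidden path). *Consider an oracle that depends on $\pi$. Suppose that each query has an associated set $I\subset[M]$, not depending on $\pi$, with $|I|\le s$. Say that the query has depth at most $k$ if $I$ contains no $\pi(j)$ with $j>k$. Suppose that the answer to such a query is determined by the query and $\pi(1),\dots,\pi(k+\ell)$.*

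*If $n\ge\ell N$, then for any randomized algorithm, with probability at least $1-Nns/(M-n)$, the $t$-th query has depth at most $\ell(t-1)$ for every $t\le N$.*

*Proof.* Fix the algorithm's coins. Consider the modified run in which query $t$ is answered from $\pi(1),\dots,\pi(\ell t)$, as if it had depth at most $\ell(t-1)$. In this run, query $t$ is a function of $\pi(1),\dots,\pi(\ell(t-1))$. Given these values, each later $\pi(j)$ is uniform on at least $M-n$ labels. So query $t$ exceeds the stated depth with probability at most $ns/(M-n)$. If no query does, the modified run is the real run. $\square$

**Lemma 4** (A hard fixed-point problem). *Let $c_0=1/32$. For every $N$, there are $M$ and a random smooth map $R$ from $\mathbb R^M$ to the probability simplex, with first and second derivatives bounded by $C$, such that the following holds. For any algorithm making $N$ queries to $R$ and its Jacobian, with probability at least $0.9$ every query $r$ satisfies $\|R(r)-r\|_\infty\ge c_0$.*

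*Proof.* **The map.** Take $n=3N$. Let $\Gamma$ be the piecewise linear curve with $\Gamma(j)=\mathbf 1_j$, extended as a constant outside $[1,n]$. Define

$$P_j(r)=\Big(r_{\pi(j)}-\max_{i\notin\{\pi(j-1),\pi(j),\pi(j+1)\}}(r_i)_+\Big)_+,\qquad P(r)=\sum_{j=1}^nP_j(r)\mathbf 1_j,$$

where $\pi(0)$ and $\pi(n+1)$ are omitted. Two indices at distance at least two cannot both have $P_j>0$. Hence $P(r)=h\,\Gamma(t)$ for some $h\ge0$ and $t\in[1,n]$. The map $P$ is $2$-Lipschitz for $\|\cdot\|_\infty$, and it fixes every point of the curve.

Let $\lambda(h)$ rise linearly from $0$ to $1$ on $[\frac14,\frac12]$. Let $\mu(h)$ rise linearly from $-2$ to $2$ on $[\frac12,\frac34]$. Extend both as constants outside these intervals, and set

$$R_0(r)=(1-\lambda(h))\,\mathbf 1_1+\lambda(h)\,\Gamma(t+\mu(h)).$$

This map is constant where $h\le1/4$. Near a point with $P_j>0$, we have $h=P_{j-1}+P_j+P_{j+1}$ and $t=j+(P_{j+1}-P_{j-1})/h$. It follows that $R_0$ is $C$-Lipschitz for $\|\cdot\|_\infty$.

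**Displacement.** We claim that $\|R_0(r)-r\|_\infty\ge1/16$ whenever $h\le1/4$ or $t\le n-2$. Suppose not.

If $R_0(r)$ lies on the curve, then $\|P(r)-R_0(r)\|_\infty<1/8$. This forces $h>3/4$, so $R_0(r)=\Gamma(t+2)$. But this vector has an entry of at least $1/2$ outside the support of $P(r)$, a contradiction.

If $R_0(r)$ is not on the curve, then $1/4<h<1/2$ and $\mu(h)=-2$. Also $t>4$, since otherwise $R_0(r)$ lies on the segment from $\mathbf 1_1$ to $\mathbf 1_2$. So $R_0(r)$ vanishes on the support of $P(r)$. On that support some entry of $r$ exceeds $1/8$, again a contradiction.

**Smoothing.** Let $\varphi^2$ be a probability density, with $\varphi$ smooth and supported in $[-\eta,\eta]$. For a bounded map $G$, put $\mathcal SG(r)=\mathbb E\,G(r+\zeta)$, where the $\zeta_i$ are independent with this density. The derivative of $\mathcal SG$ in direction $a$ is

$$-\mathbb E\Big[G(r+\zeta)\sum_i2a_i\frac{\varphi'(\zeta_i)}{\varphi(\zeta_i)}\Big].$$

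The summands are independent and centered. So this derivative has norm at most $2\|\varphi'\|_{L^2}\|a\|\sup\|G\|$, regardless of $M$.

Set $R=\mathcal S\mathcal SR_0$. Applying the bound to $R_0$, and then to the directional derivatives of $\mathcal SR_0$, bounds the first two derivatives of $R$. Fix an absolute $\eta\le1/128$ small enough that $\|R(r)-R_0(r)\|_\infty\le1/32$ for all $r$.

**Hiding.** Let $I(r)$ be the set of labels $i$ such that $r_i>r_{i'}$ for all but at most two $i'\ne i$. Then $|I(r)|\le3$.

Suppose that $r$ has depth at most $k$ and $\|r'-r\|_\infty\le1/32$. If $h(r')>1/4$, then $P_j(r')>1/8$ for some $j$. This implies $\pi(j)\in I(r)$, so $j\le k$ and $t(r')\le k+1$. Consequently, whatever the value of $h(r')$, replacing $P_j(r')$ by zero for all $j>k+1$ does not change $R_0(r')$.

Thus $R$ near $r$ is determined by $\pi(1),\dots,\pi(k+3)$. Apply Lemma 3 with $\ell=3$ and $M$ large. With probability at least $0.9$, all queries have depth at most $n-3$, and the displacement bound applies to each of them. $\square$

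**Lemma 5** (A hard min-max problem). *For every $N$, there is a random smooth function $H(w)=\frac12\langle Aw,w\rangle+E(w)$ with the following properties.*

*(i) $A$ is a fixed symmetric matrix whose eigenvalues have absolute values in $[c,C]$.*

*(ii) $|E|$, $\|\nabla E\|$ and $\|\nabla^2E\|$ are at most $C$ everywhere.*

*(iii) For any algorithm making $N$ queries to $(H,\nabla H)$, with probability at least $0.9$ every query satisfies $\|\nabla H(w)\|\ge c$.*

*Proof.* Let $K$ be an absolute constant, fixed below. Take $R$ from Lemma 4, for $(1+64(2K+1))N$ queries. The variable $w$ consists of blocks $p_{ji},q_{ji}\in\mathbb R^M$, for $j\in[M]$ and $-K\le i\le K$. Write $q_j=(q_{ji})_i$.

Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,c_0/2]$ and $1$ on $[c_0,\infty)$. Define

$$r_j=\sqrt{1+\|q_j\|^2}-1,\qquad S_j=\psi(R_j(r)-r_j),\qquad Y_j=\sum_i\langle R(p_{ji}),q_{ji}\rangle,$$

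where $R_j$ is the $j$-th coordinate of $R$, and set

$$\frac12\langle Aw,w\rangle=\sum_{j,i}\Big(\langle p_{ji},q_{ji}\rangle+\frac{ic_0}4\|q_{ji}\|^2\Big),\qquad E=-\sum_jS_jY_j.$$

The matrix $A$ is a direct sum of $2\times2$ blocks with determinant $-1$ and bounded entries. This proves (i).

At a given point, let $J=\{j:R_j(r)-r_j\ge c_0/2\}$. Since $r\ge0$ and $R(r)$ is a probability vector, $|J|\le64$. For $j\notin J$, the function $S_j$ vanishes in a neighborhood of the point. For $j\in J$, we have $r_j\le1$, so $\|q_j\|\le2$ and $|Y_j|\le2\sqrt{2K+1}$. The map $q\mapsto r$ has first and second derivatives bounded by $1$. The chain rule now gives (ii).

Differentiation gives

$$\nabla_{p_{ki}}H=q_{ki}-S_k\,R'(p_{ki})^\top q_{ki},\qquad\nabla_{q_{ki}}H=p_{ki}-S_kR(p_{ki})+\Big(\frac{ic_0}2+\Delta_k\Big)q_{ki}.$$

Here $R'$ is the Jacobian of $R$, and $\Delta_k=-(1+r_k)^{-1}\sum_{j\in J}Y_j\,\partial S_j/\partial r_k$. We have $|\Delta_k|\le C_1\sqrt{2K+1}$, with $C_1$ independent of $K$. Choose $K$ so that $Kc_0/2\ge C_1\sqrt{2K+1}$.

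A query to $(H,\nabla H)$ can be answered by querying $(R,R')$ at $r$ and at the points $p_{ji}$ with $j\in J$. By Lemma 4, with probability at least $0.9$ all these points have displacement at least $c_0$. On that event, each query has an index $k$ with $|R_k(r)-r_k|\ge c_0$. There are two cases.

- If $r_k-R_k(r)\ge c_0$, then $S_k=0$. Hence $\|\nabla H\|\ge\|q_k\|\ge r_k\ge c_0$.
- If $R_k(r)-r_k\ge c_0$, then $k\in J$ and $S_k=1$. Choose $i$ with $|ic_0/2+\Delta_k|\le c_0/4$. Then $\|\nabla_{q_{ki}}H\|\ge\|p_{ki}-R(p_{ki})\|-c_0/2\ge c_0/2$.

This proves (iii). $\square$

### C.2 Main Proof of Theorem 3

It suffices to prove the bounds $c\min\{L^2D^2,LD\sigma/\sqrt N\}$ and $cL^2D^2/N$ separately. In each case we construct a random instance. Averaging then gives a fixed hard instance for the given algorithm. We count the output as query number $N+1$.

An instance with parameters $(L_0,D_0)$ is converted to one with parameters $(L,D)$ by rescaling its argument and its values. This multiplies the gradients and the noise by $LD/(L_0D_0)$.

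**The stochastic term.** Here $\sigma>0$, $D_0=1$, and $L_0$ is an absolute constant. Take $H$ from Lemma 5, for $N+1$ queries. Independently, draw $y_*$ uniformly from $\{\pm1/\sqrt k\}^k$, where $k$ is large.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,\frac14]$ and $1$ on $[\frac12,\infty)$. For a large absolute constant $C_2$, put

$$s^2=\min\Big\{1,\frac{\sigma}{C_2\sqrt{8N}}\Big\},\qquad\lambda=C_2s^2,$$

$$F(w,y)=\frac12\langle Aw,w\rangle+s^2\chi(\|y-y_*\|)\,E(w/s)+\frac\lambda2\|y-y_*\|^2.$$

By Lemma 5, the Hessian of $F$ is bounded by an absolute constant $L_0$.

The minimizing player controls $y$ and the positive eigenspace of $A$. The maximizing player controls the negative eigenspace. Thus $T=(\operatorname{sign}(A)\nabla_wF,\nabla_yF)$.

We check the MVI at $z_*=(0,y_*)$. Write $h=\|y-y_*\|$. Then

$$\langle T(z),z-z_*\rangle=\langle|A|w,w\rangle+s\chi(h)\langle\operatorname{sign}(A)\nabla E(w/s),w\rangle+s^2h\chi'(h)E(w/s)+\lambda h^2.$$

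For $h\le1/4$, the two middle terms vanish. For $h>1/4$, the sum is at least $c\|w\|^2-Cs\|w\|-Cs^2+\lambda/16$, which is nonnegative if $C_2$ is large. So the MVI holds.

Let $f(z;\xi)=F(z)+\langle\xi,y\rangle$, with $\xi\sim N(0,\sigma^2I_k/k)$. The algorithm uses at most $N$ samples $\xi_1,\dots,\xi_N$. Put $\eta_t=\xi_t-\lambda y_*$. On the region $h>1/2$,

$$f(z;\xi_t)=s^2H(w/s)+\frac\lambda2(\|y\|^2+1)+\langle\eta_t,y\rangle.\tag{7}$$

Consider the *reference run*, in which every query is answered using the right side of (7). It depends only on $H$, the coins and $\eta_1,\dots,\eta_N$. Let $\mathcal B$ be the event that one of its $N+1$ points has $h\le1/2$. Outside $\mathcal B$, the reference run coincides with the real run.

Let $\mathbb P_0$ be the law under which the $\eta_t$ are independent $N(0,\sigma^2I_k/k)$ vectors, independent of everything else. Under $\mathbb P_0$, the reference run is independent of $y_*$. The inequality $h\le1/2$ implies $\langle y/\|y\|,y_*\rangle\ge\sqrt3/2$. So Hoeffding's inequality gives $\mathbb P_0(\mathcal B)\le(N+1)\exp(-3k/8)$.

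Under $\mathbb P_0$, the likelihood ratio $d\mathbb P/d\mathbb P_0$ has second moment $\exp(N\lambda^2k/\sigma^2)\le\exp(k/8)$. By Cauchy–Schwarz, for large $k$,

$$\mathbb P(\mathcal B)\le\sqrt{N+1}\,\exp(-k/8)\le0.1.$$

The $\eta_t$ are independent of $H$, so Lemma 5 applies to the reference run. With probability at least $0.8$, the real output $\hat z=(\hat w,\hat y)$ therefore satisfies

$$\|T(\hat z)\|\ge s\|\nabla H(\hat w/s)\|\ge cs.$$

After rescaling, this is the first bound.

**The deterministic term.** We modify the chain of Carmon et al. (2020) so that it satisfies the MVI. The instance is noiseless, and it has a trivial maximizing player.

Take $n=N+1$. Fix smooth nondecreasing functions $\psi,\phi:\mathbb R\to[0,1]$ such that:

- $\psi=0$ on $(-\infty,\frac12]$ and $\psi=1$ on $[1,\infty)$;
- $\phi'$ is supported in $[-2,2]$ and is positive on $[-1,1]$.

Let $\chi:[0,\infty)\to[0,1]$ now be smooth, equal to $1$ on $[0,5]$ and to $0$ on $[6,\infty)$. With the convention $\psi(z_{\pi(0)})=1$, and with $z_-=\min(z,0)$ coordinate-wise, define on $\mathbb R^M$

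$$G(z)=\sum_{j=1}^n\big(1-\psi(z_{\pi(j-1)})\phi(z_{\pi(j)})\big),$$

$$F(z)=\chi\Big(\frac{\|z\|}{\sqrt n}\Big)G(z)+\frac12\|z_-\|^2+C_3\big(\|z\|-4\sqrt n\big)_+^2.$$

We have $0\le G\le n$, $\|\nabla G\|\le C\sqrt n$ and $\|\nabla^2G\|\le C$. So $\nabla F$ is $C$-Lipschitz.

Write $\nabla F=\chi\nabla G+z_-+\mu z/\|z\|$. For a large absolute $C_3$, the coefficient $\mu$ is nonnegative. It vanishes when $\|z\|\le4\sqrt n$, and it is at least $1$ when $\|z\|\ge5\sqrt n$.

Let $z_*=2\sum_j\mathbf 1_j$, so that $D_0=2\sqrt n$. Every partial derivative of $G$ is nonpositive. It vanishes if its coordinate is off the path or has value at least $2$. So $\nabla G$ and $z_-$ both have nonnegative inner product with $z-z_*$, and

$$\langle\nabla F(z),z-z_*\rangle\ge\frac{\mu\|z\|}{2}\ge0.$$

This proves the MVI. It also gives $\mu\le3\|\nabla F(z)\|$, because $\|z-z_*\|\le\frac32\|z\|$ whenever $\mu>0$.

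Suppose that $\|\nabla F(z)\|<c$, with $c$ small. Then $\|z\|<5\sqrt n$ and $\|\nabla G+z_-\|<4c$. If $j$ were the first index with $z_{\pi(j)}<1$, that coordinate of $\nabla G+z_-$ would be at most $-\phi'(z_{\pi(j)})+\min(z_{\pi(j)},0)$. This is bounded above by a negative absolute constant, a contradiction. Hence $z_{\pi(n)}\ge1$.

Finally, put $I(z)=\{i:z_i>1/2\}$ if $\|z\|<6\sqrt n$, and $I(z)=\emptyset$ otherwise. Then $|I(z)|\le144n$, and Lemma 3 applies with $\ell=1$. For large $M$, with probability at least $0.9$ we have $\pi(n)\notin I(\hat z)$, and so $\|\nabla F(\hat z)\|\ge c$. Rescaling gives $\|T(\hat z)\|^2\ge cL^2D^2/N$. $\square$

## D Proof of Proposition 1

Let $U$ be a Haar-distributed orthogonal $d\times d$ matrix and $\mathbf e$ a fixed unit vector. Set $T(z)=L(Uz-D\mathbf e)$ and $x_*=DU^\top\mathbf e$. Then $\|T(z)\|=L\|z-x_*\|$. By Cauchy–Schwarz, the weak MVI holds with $\rho=1/L$.

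We may assume that the algorithm adaptively chooses orthonormal vectors $a_1,\dots,a_{N+1}$, observes $Ua_t$, and outputs a point in their span. Given the past, $Ua_t$ is uniform on the unit sphere of a subspace of dimension $d-t+1$. Hence $\mathbb E\langle Ua_t,\mathbf e\rangle^2\le1/(d-N)$, and

$$\mathbb E\|T(\hat z)\|^2\ge L^2D^2\Big(1-\frac{N+1}{d-N}\Big).$$

Take $d=3N+2$, and fix a matrix $U$ for which the expectation over the algorithm's coins is at least this average. $\square$
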